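\documentclass[twoside,reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title[Partial data for ordered conductivities]{The Calder\'on problem with partial data for ordered conductivities with $1/2$ derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In dimensions $n\ge 3$, we prove that two ordered conductivities with the same Dirichlet--to--Neumann map on an arbitrary open piece of the boundary are equal, as soon as one of them has half a derivative in $L^2$, or one derivative in $L^1$, or is H\"older continuous of some order larger than $1/4$. The other one may be merely bounded and measurable. The ordering can be dropped when the difference is piecewise polynomial, and the shape of a definite inclusion in such a background is determined as well. Earlier results of this type rest on unique continuation. We replace it by a theorem stating that, at this regularity, unique continuation can fail only for a vanishing proportion of the solutions.
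\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge 3$, be a bounded connected open set with Lipschitz boundary. Denote by $L^\infty_+(\Omega)$ the set of real bounded measurable functions with a positive essential infimum. For $\gamma\in L^\infty_+(\Omega)$ and $f\in H^{\frac12}(\p\Omega)$, let $u\in H^1(\Omega)$ be the solution of
\begin{equation}
\label{eq_cond}
L_\gamma u=\div(\gamma\nabla u)=0\quad\text{in}\quad\Omega,\qquad u|_{\p\Omega}=f.
\end{equation}
The Dirichlet--to--Neumann map is $\Lambda_\gamma f=\gamma\p_\nu u|_{\p\Omega}$. For real $f$ we have $\langle\Lambda_\gamma f,f\rangle=\int_\Omega\gamma|\nabla u|^2dx$. Calder\'on \cite{Cal} asked whether $\Lambda_\gamma$ determines $\gamma$.

The answer is affirmative for $C^2$ conductivities \cite{SU}, for Lipschitz conductivities \cite{HT, CR}, and in $W^{1,n}\cap L^\infty_+$ \cite{Hab, CJLT1}. The recent paper \cite{CJLT2} reaches $H^1\cap L^\infty_+$ and H\"older exponents larger than $\sqrt3-1$; see also \cite{Liu}. On the other hand, uniqueness fails for bounded measurable conductivities \cite{OAI1}, and in $W^{s,p}$ when $sp<1/2$ \cite{CJLT2}.

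When only a part of the boundary is accessible, the basic results for $C^2$ conductivities are those of \cite{BU, KSU}. They were extended to conductivities with about $3/2$ derivatives in \cite{Knu, Zha, KU}. For smooth coefficients, uniqueness from voltages and currents on a single arbitrary boundary patch was obtained in \cite{OAI2}.

A second group of results also needs only an arbitrary patch, but assumes that the difference of the conductivities has some structure. It includes the uniqueness theorem for piecewise analytic conductivities \cite{KV}, the determination of inclusions \cite{Isa}, the method of localized potentials \cite{Geb}, and the monotonicity method \cite{TR, HU}. All of these carry information from the boundary to the interior by unique continuation, or by its dual form, Runge approximation. For the scalar equation \eqref{eq_cond}, unique continuation holds if $\gamma\in W^{1,n}$ \cite{Wol}, or if $\gamma\in C^{0,\frac12}$ \cite{Liu}. The latter paper deduces that two ordered conductivities with the same boundary measurements agree if one of them is in $C^{0,\frac12}$. Without such regularity, even the most basic question arises: can one raise the conductivity on a set of positive measure and leave all the measurements unchanged?

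In this paper we show that this is impossible, even for measurements on an arbitrary patch, at a much lower level of regularity.

We now state the results. For an open set $O\subset\R^n$, $0<s<1$ and $1\le p<\infty$, let $W^{s,p}(O)$ be the space of $u\in L^p(O)$ such that
\[
\int_O\int_O\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dxdy<\infty,
\]
and let $H^{s}=W^{s,2}$. We write $\gamma\in\cR(O)$ if $\gamma\in L^\infty_+(O)$ and either
\begin{itemize}
\item[(i)] $\gamma\in H^{\frac12}(O)$ or $\gamma\in W^{1,1}(O)$,
\end{itemize}
or
\begin{itemize}
\item[(ii)] $\gamma\in W^{s,4}(O)$ for some $1/4<s<1$.
\end{itemize}
Fix a non-empty open set $\Gamma\subset\p\Omega$. A connected open set $O\subset\Omega$ will be called \emph{accessible} if it contains $\Omega\cap B$ for some ball $B$ centered at a point of $\Gamma$.

Our main result is the following.

\begin{thm}
\label{thm_main}
Let $\gamma_1,\gamma_2\in L^\infty_+(\Omega)$, let $O\subset\Omega$ be accessible, and assume that at least one of $\gamma_1,\gamma_2$ belongs to $\cR(O)$. If $\gamma_1\ge\gamma_2$ a.e. in $O$ and
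\begin{equation}
\label{eq_ineq}
\langle\Lambda_{\gamma_1}f,f\rangle\le\langle\Lambda_{\gamma_2}f,f\rangle
\end{equation}
for all real $f\in H^{\frac12}(\p\Omega)$ supported in $\Gamma$, then $\gamma_1=\gamma_2$ a.e. in $O$.
\end{thm}

No regularity or ordering is assumed outside of $O$. To state some consequences, call a closed set $\Sigma\subset\R^n$ an \emph{interface} if there is a closed set $\Sigma_0\subset\Sigma$ with $\mathcal H^{n-1}(\Sigma_0)=0$ such that $\Sigma\setminus\Sigma_0$ is an embedded $C^1$ hypersurface. We say that a function has one sign on a set if it is $\ge0$ a.e. or $\le0$ a.e. there.

\begin{cor}
\label{cor_main}
Let $\gamma_1,\gamma_2\in L^\infty_+(\Omega)$ satisfy $\Lambda_{\gamma_1}f|_\Gamma=\Lambda_{\gamma_2}f|_\Gamma$ for all $f\in H^{\frac12}(\p\Omega)$ supported in $\Gamma$.
\begin{itemize}
\item[(a)] If $\gamma_1\ge\gamma_2$ in $\Omega$ and one of them is in $\cR(\Omega)$, then $\gamma_1=\gamma_2$.
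\item[(b)] More generally, if one of them is in $\cR(\Omega)$ and $\gamma_1-\gamma_2$ has one sign on each component of $\Omega\setminus\Sigma$, for some interface $\Sigma$, then $\gamma_1=\gamma_2$.
\item[(c)] Let $\gamma_0\in\cR(\Omega)$. Assume that for $j=1,2$, the function $\gamma_j-\gamma_0$ has one sign in $\Omega$ and has compact support $S_j\subset\Omega$, with $\Omega\setminus S_j$ connected. Then $S_1=S_2$.
\end{itemize}
\end{cor}

Part (b) applies, for instance, when $\gamma_1-\gamma_2$ or $\gamma_1/\gamma_2$ is polynomial on each cell of an unknown finite polyhedral partition.

\textbf{Remark 1}. Condition (ii) holds for $\gamma\in C^{0,\alpha}(\overline O)$ with $\alpha>1/4$. It also holds for $\gamma\in L^\infty_+\cap W^{t,p}(O)$ whenever $1/4<t<1$ and $tp>1$. Conductivities in $\cR(\Omega)$ may be discontinuous on a dense set.

\textbf{Remark 2}. Theorem \ref{thm_main} justifies the monotonicity test of \cite{HU} in rough backgrounds. Let $\gamma\ge\gamma_0$ in $\Omega$, with $\gamma_0\in\cR(\Omega)$, and let $O$ be accessible. Then $\gamma=\gamma_0$ in $O$ if and only if, for some $t>0$, we have $\Lambda_\gamma\le\Lambda_{\gamma_0+t1_{\Omega\setminus O}}$ as quadratic forms on voltages supported in $\Gamma$.

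\textbf{Remark 3}. We do not prove uniqueness in $\cR(\Omega)$ for differences with arbitrary changes of sign. Nor do we prove that the exponents $1/2$ and $1/4$ are optimal.

Theorem \ref{thm_main} follows by standard inequalities from the existence of localized potentials.

\begin{thm}
\label{thm_loc}
Let $\gamma\in L^\infty_+(\Omega)$, let $O$ be accessible, and assume that $\gamma\in\cR(O)$. For every measurable $K\subset O$ with $|K|>0$ there are real solutions $u_k$ of \eqref{eq_cond}, with boundary values supported in $\Gamma$, such that
\[
\int_K|\nabla u_k|^2dx\to\infty,\qquad\int_{\Omega\setminus O}|\nabla u_k|^2dx\to0.
\]
\end{thm}

Our substitute for unique continuation concerns families of solutions. For a bounded operator $T$ between Hilbert spaces and $\lambda>0$, let $N(T,\lambda)$ be the least codimension of a closed subspace on which $\|Tf\|\le\lambda\|f\|$. If $T$ is compact, this is the number of its singular values exceeding $\lambda$. We call $T$ \emph{negligible} if
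\[
N(T,e^{-\tau})=o(\tau^{n-1}),\quad\tau\to\infty.
\]
For comparison, the restriction of harmonic functions from a ball to a smaller concentric ball has $N(T,e^{-\tau})$ of the exact order $\tau^{n-1}$.

\begin{thm}
\label{thm_ucp}
Let $V\subset\R^n$ be open and connected, and assume that $\gamma$ is of class $\cR$ near each point of $V$. Let $\mathcal H$ be a Hilbert space, and let $f\mapsto u_f$ be a continuous linear map $\mathcal H\to H^1_{\mathrm{loc}}(V)$ such that $L_\gamma u_f=0$ in $V$ for all $f$. If this map is negligible as an operator into $L^2(\omega_0)$ for one non-empty open set $\omega_0\subset\subset V$, then it is negligible as an operator into $H^1(\omega)$ for every open set $\omega\subset\subset V$.
\end{thm}

The proofs rest on a Carleman estimate with a linear weight $\theta\cdot x$, $|\theta|\sim\tau$, which holds on a subspace of codimension $o(\tau^{n-1})$. We prove it in the spaces of \cite{HT}, after conjugating by a regularization of $\gamma^{1/2}$ as in \cite{PPU, Knu, KU}. The idea of discarding a finite dimensional space on which the perturbation is large comes from \cite{CJLT1, CJLT2}, where it serves to construct complex geometric optics solutions. The count that we obtain in case (ii) is essentially the one found in \cite[Section 3.4]{Liu} for H\"older conductivities in dimension three.

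In those works the discarded dimension must be $o(\tau^{n-2})$, since this is the size of the family of solutions attached to one weight. Our observation is that a loss of $o(\tau^{n-1})$ dimensions can be tolerated, which halves the number of derivatives required. Indeed, losses of this size can be carried along a continuation argument. At the same time, a set of positive measure supports a space of sources of dimension $c\tau^{n-1}$, too large to be hidden. To see this last fact we place the sources in a layer of thickness $1/\tau$ orthogonal to $\theta$, where the weight is essentially constant, and we compare the Carleman estimate with the energy identity.

Section \ref{sec_carl} contains the Carleman estimate, and Theorem \ref{thm_ucp} is proved in Section \ref{sec_ucp}. Sources on a set of positive measure are studied in Section \ref{sec_sources}. The remaining results are proved in Section \ref{sec_proof}. Some approximation estimates are given in Appendix \ref{app}.

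\section{Carleman estimates on subspaces of small codimension}
\label{sec_carl}

\subsection{Preliminaries}
Function spaces are complex, and dot products and distributional pairings are bilinear. The Fourier transform is unitary, $D=-i\nabla$, and $\|\cdot\|_p$ is the norm of $L^p(\R^n)$. We shall use the elementary properties
\begin{gather*}
N(T^*,\lambda)=N(T,\lambda),\qquad N(T,\lambda)\le\lambda^{-2}\|T\|_{\mathrm{HS}}^2,\\
N(S+T,\lambda+\lambda')\le N(S,\lambda)+N(T,\lambda'),\qquad N(S_1TS_2,\|S_1\|\|S_2\|\lambda)\le N(T,\lambda).
\end{gather*}
Negligibility is therefore preserved under finite sums and under composition with bounded operators. For any fixed $c>0$ it is equivalent to $N(T,e^{-c\tau})=o(\tau^{n-1})$.

Let $\tau\ge2$ and $\theta\in\R^n$, $\tau\le|\theta|\le2\tau$. Put
\[
p(\xi)=(\xi+i\theta)\cdot(\xi+i\theta)=|\xi|^2-|\theta|^2+2i\theta\cdot\xi,\qquad m(\xi)=|p(\xi)|+\tau,
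\]
\[
\|z\|_X=\|m^{1/2}\hat z\|_2,\qquad\|f\|_{X^*}=\|m^{-1/2}\hat f\|_2.
\]
The function $m$ is even, and $m\sim|\xi|^2$ for $|\xi|\ge4\tau$. In particular,
\begin{equation}
\label{eq_crude}
\tau^{1/2}\|z\|_2\le\|z\|_X,\qquad\|f\|_{X^*}\le C\tau^{1/2}\|f\|_{H^{-1}(\R^n)}.
\end{equation}
If $|p(\xi)|\le\epsilon$, the component of $\xi$ along $\theta$ lies in an interval of length at most $\epsilon/\tau$. Given this component, the squared length of the orthogonal part lies in an interval of length $2\epsilon$. Hence
\begin{equation}
\label{eq_measure}
|\{\xi:|p(\xi)|\le\epsilon\}|\le C\epsilon^2\tau^{n-4},\quad0<\epsilon\le\tau^2.
\end{equation}

The following estimate for the Laplacian is well known, cf. \cite{HT}.

\begin{lem}
\label{lem_free}
If $z\in H^1(\R^n)$ is supported in $\{|x|\le R\}$, then $\|z\|_X\le C_R\|m^{-1/2}p\hat z\|_2$.
\end{lem}

\begin{proof}
Since $|p|^2/m\ge m-2\tau$, it suffices to bound $\tau\|z\|_2^2$ by $C_R\|m^{-1/2}p\hat z\|^2_2$. Choose coordinates so that $\theta=|\theta|e_n$. The Cauchy--Schwarz inequality in $x_n$ gives
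\[
\int_{|\xi_n|\le c}|\hat z|^2d\xi\le\frac{2cR}{\pi}\|z\|_2^2\le\frac12\|z\|_2^2
\]
for $c=\pi/(4R)$. When $|\xi_n|>c$ we have $|p|\ge2c\tau$, and so $|p|^2/m\ge\tau/C_R$.
\end{proof}

\subsection{Counting large singular values}
Fix $A\ge4$ and set
\[
g(\xi)=\tau\,m(\xi)^{-1/2}1_{\{|\xi|\le A\tau\}}.
\]
The constants in this subsection depend only on $n$ and $A$.

\begin{lem}
\label{lem_cwikel}
For $\beta\in L^4(\R^n)$ and $\delta>0$, we have $N(\beta g(D),\delta)\le C\delta^{-4}\tau^n\|\beta\|_4^4$.
\end{lem}

\begin{proof}
Cwikel's theorem \cite{Cwi}, \cite[Theorem 4.2]{Sim}, with the exponent $4$, states that
\[
N(\beta g(D),\delta)\le C_n\delta^{-4}\|\beta\|_4^4\,\sup_{t>0}t^4|\{|g|>t\}|.
\]
We have $|\{g>t\}|\le C\tau^nt^{-4}$. For $t\ge1$ this follows from \eqref{eq_measure}, and for $t<1$ from the support of $g$.
\end{proof}

In case (ii) we need a second bound, which holds on average over $\theta$.

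\begin{lem}
\label{lem_avg}
Let $U\in(L^4\cap L^\infty)(\R^n;\R^n)$ and $T(U)=\tau^{-1}g(D)(\div U)g(D)$. Then for $\delta>0$,
\[
\tau^{-n}\int_{\tau\le|\theta|\le2\tau}N(T(U),\delta)\,d\theta\le C\delta^{-4}\tau^n(\log\tau)^9\|U\|_4^4.
\]
\end{lem}

\begin{proof}
We first show that for $0\ne k\in\R^n$,
\begin{equation}
\label{eq_double}
\int_{\tau\le|\theta|\le2\tau}\int_{\R^n}g(\xi)^4g(\xi+k)^4d\xi d\theta\le C\tau^{2n+2}|k|^{-2}(\log\tau)^3.
\end{equation}
We may assume that $k=|k|e_1$ and $|k|\le2A\tau$. Write $\zeta=\xi+i\theta=(\zeta_1,\zeta')\in\C\times\C^{n-1}$, so that $|\zeta|\le C\tau$ on the support of the integrand. Uniformly in $c\in\C$ and $0<|a|\le C\tau$,
\[
\int_{\{a'\in\C:\,|a'|\le C\tau\}}\frac{da'}{(|aa'+c|+\tau)^2}\le C\min\big(1,|a|^{-2}\log\tau\big).
\]
Apply this with $a=\zeta_2+i\zeta_3$ and $a'=\zeta_2-i\zeta_3$, and then integrate in $a$ and in $\zeta_4,\dots,\zeta_n$. We obtain, uniformly in $c\in\C$,
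\begin{equation}
\label{eq_quadric}
\int_{|\zeta'|\le C\tau}\frac{d\zeta'}{(|\zeta'\cdot\zeta'+c|+\tau)^2}\le C\tau^{2n-6}(\log\tau)^2.
\end{equation}
Since $p(\xi+k)-p(\xi)=|k|(2\zeta_1+|k|)$, we have
\[
\frac1{m(\xi)^2m(\xi+k)^2}\le\frac{C}{(|k|\,|2\zeta_1+|k||+\tau)^2}\bigg(\frac1{m(\xi)^2}+\frac1{m(\xi+k)^2}\bigg).
\]
We integrate in $\zeta'$ using \eqref{eq_quadric}. The remaining integral over $|\zeta_1|\le C\tau$ is at most $C|k|^{-2}\log\tau$. Multiplying by $\tau^8$, we get \eqref{eq_double}.

On its support, $g$ takes values between $1/C$ and $\tau^{1/2}$. Thus $g=\sum_i g_i$, where $g_i=g1_{\{2^i\le g<2^{i+1}\}}$ and $i$ runs over a set of $I\le C\log\tau$ integers independent of $\theta$. Multiplication by $\div W$ equals $\sum_l[\p_l,W_l]$, so for any bounded vector field $W$,
\[
\|\tau^{-1}g_i(D)(\div W)g_j(D)\|\le C_12^{i+j}\|W\|_\infty.
\]
Let $t_{ij}=\delta2^{-i-j}/(2C_1I^2)$ and $U_{ij}=U1_{\{|U|>t_{ij}\}}$. Then
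\[
\Big\|T(U)-\sum_{i,j}T_{ij}\Big\|\le\frac\delta2,\qquad T_{ij}=\tau^{-1}g_i(D)(\div U_{ij})g_j(D).
\]
The operators $T_{ij}$ are mutually orthogonal in the Hilbert--Schmidt class, and hence
\[
N(T(U),\delta)\le4\delta^{-2}\sum_{i,j}\|T_{ij}\|_{\mathrm{HS}}^2.
\]
As $g_i^2\le2^{-2i}g^4$, we have
\[
\|T_{ij}\|^2_{\mathrm{HS}}\le C\tau^{-2}2^{-2i-2j}\int\!\!\int|k|^2|\hat U_{ij}(k)|^2g(\xi)^4g(\xi+k)^4d\xi dk.
\]
Now use \eqref{eq_double} and $\|U_{ij}\|_2^2\le t_{ij}^{-2}\|U\|_4^4$ to get
\[
\tau^{-n}\int\|T_{ij}\|^2_{\mathrm{HS}}\,d\theta\le C\delta^{-2}I^4\tau^n(\log\tau)^3\|U\|_4^4.
\]
Summing over $i$ and $j$ finishes the proof.
\end{proof}

\subsection{The Carleman estimate}
\label{sec_setting}
Let $h\in L^\infty(\R^n)$ be real and compactly supported, and let $\gamma=e^{2h}$. Assume that $h$ belongs to $H^{\frac12}(\R^n)$ or $W^{1,1}(\R^n)$ (case (i)), or to $W^{s,4}(\R^n)$ with $1/4<s<1$ (case (ii)). A conductivity of class $\cR(O)$ agrees with such a $\gamma$ on any given compact subset of $O$, as one sees by multiplying its logarithm by a cutoff function.

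Let $\Psi\in C_0^\infty(\{|x|<1\})$ be radial, $\Psi\ge0$, $\int\Psi dx=1$. Put $\Psi_\tau(x)=\tau^n\Psi(\tau x)$ and
\begin{equation}
\label{eq_b}
h_\tau=h*\Psi_\tau,\qquad r=h-h_\tau,\qquad b=|r|+\tau^{-1}|\nabla h_\tau|+\tau^{-2}|\Delta h_\tau|.
\end{equation}
Let $\beta=b^{1/2}$ in case (i), and $\beta=b$ in case (ii). By Lemma \ref{lem_app},
\begin{equation}
\label{eq_beta}
b\le C\beta\le C',\qquad\|\beta\|_4^4=o(\tau^{-1}),\qquad\|b\|_2=o(1),\quad\tau\to\infty.
\end{equation}
In case (ii), the same lemma gives
\begin{equation}
\label{eq_U}
\tau^{-2}\Delta h_\tau=\tau^{-1}\div U_0,\quad r=\tau^{-1}\div U_1,\quad\|U_0\|_4+\|U_1\|_4\le C\tau^{-s},
\end{equation}
with bounded vector fields $U_0,U_1$.

\begin{prop}
\label{prop_carl}
Let $B\subset\R^n$ be a ball and let $\mathcal C\subset\R^n$ be a non-empty open cone. There is $C>0$ with the following property. For every large $\tau$ there exist $\theta\in\mathcal C$, $\tau\le|\theta|\le2\tau$, and a closed subspace $\mathcal S_\tau\subset H^1_0(B)$ of codimension $o(\tau^{n-1})$ such that
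\begin{equation}
\label{eq_carl}
\|e^{\theta\cdot x+h_\tau}v\|_X\le C\|e^{\theta\cdot x-h_\tau}L_\gamma v\|_{X^*},\quad v\in\mathcal S_\tau.
\end{equation}
Here $v$ is extended by zero to $\R^n$.
\end{prop}

\begin{proof}
Put $z=e^{\theta\cdot x+h_\tau}v$, $\nabla_\pm=\nabla\pm\theta$, and $Jz=(\nabla z,\tau z)$. For $w\in H^1(\R^n)$,
\[
-\langle e^{\theta\cdot x-h_\tau}L_\gamma v,w\rangle=\cB(z,w):=\int e^{2r}(\nabla_-z-z\nabla h_\tau)\cdot(\nabla_+w-w\nabla h_\tau)\,dx.
\]
The form $\cB$ is defined on all of $H^1(\R^n)\times H^1(\R^n)$. With $E=\|e^{\theta\cdot x-h_\tau}L_\gamma v\|_{X^*}$, we have $|\cB(z,w)|\le E\|w\|_X$.

Using $w\nabla_-z+z\nabla_+w=\nabla(zw)$ and integrating by parts once, we write $\cB=\cB_0+\cB_1+\cB_2$, where
\begin{align*}
\cB_0(z,w)&=\int\nabla_-z\cdot\nabla_+w\,dx=\int p(\xi)\hat z(\xi)\hat w(-\xi)\,d\xi,\\
\cB_1(z,w)&=\int\big((\Delta h_\tau)zw+2r\nabla_-z\cdot\nabla_+w\big)dx,\\
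\cB_2(z,w)&=\int\big((e^{2r}-1-2r)\nabla_-z\cdot\nabla_+w\\
&\qquad\qquad-(e^{2r}-1)\nabla h_\tau\cdot\nabla(zw)+e^{2r}|\nabla h_\tau|^2zw\big)dx.
\end{align*}
As bilinear expressions in $Jz$ and $Jw$, the integrands of $\cB_1$ and $\cB_2$ have coefficients bounded by $Cb$ and $Cb^2$, respectively.

Let $P$ be the Fourier projection onto $\{|\xi|\le A\tau\}$, and write $z_0=Pz$, $z_1=z-z_0$. We have $|\theta|+|\nabla h_\tau|\le C\tau$ and $\tau\|z_1\|_2\le A^{-1}\|\nabla z_1\|_2$. We can therefore fix $A$ so large that
\[
\operatorname{Re}\cB(z_1,\overline{z_1})\ge c\|Jz_1\|_2^2,\quad c>0.
\]
Since $\cB_0(z_0,\overline{z_1})=0$ and $\|z_1\|_X\le C\|Jz_1\|_2$, it follows that
\begin{equation}
\label{eq_high}
\|Jz_1\|_2\le C\big(E+\|\beta Jz_0\|_2\big).
\end{equation}

Let $0<\delta<1$ be a constant to be fixed below. By Lemma \ref{lem_cwikel} and \eqref{eq_beta}, for any choice of $\theta$,
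\begin{equation}
\label{eq_count1}
N(\beta g(D),\delta)=N(g(D)\beta,\delta)=o(\tau^{n-1}).
\end{equation}
In case (ii), Lemma \ref{lem_avg} and \eqref{eq_U} allow us to choose $\theta\in\mathcal C$ so that, in addition,
\begin{equation}
\label{eq_count2}
N(T(U_0),\delta)+N(T(U_1),\delta)\le C_\delta\tau^{n-4s}(\log\tau)^9=o(\tau^{n-1}).
\end{equation}
Whenever one of these four operators is applied to a function which depends linearly and continuously on $v$, we may assume that it acts on this function with norm at most $\delta$. This imposes $o(\tau^{n-1})$ linear conditions on $v$. We shall do so a bounded number of times, and the resulting conditions define $\mathcal S_\tau$.

We have $Jz_0=g(D)Z$, where $Z$ is vector valued, linear in $z$, and $\|Z\|_2\le C\|z\|_X$. By \eqref{eq_count1} we may thus assume that $\|\beta Jz_0\|_2\le C\delta\|z\|_X$. Then \eqref{eq_high} gives
\begin{equation}
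\label{eq_high2}
\|Jz_1\|_2+\|\beta Jz_0\|_2\le C(E+\delta\|z\|_X).
\end{equation}

Now let $w=Pw$, and write in the same way $Jw=g(D)W$, with $\|W\|_2\le C\|w\|_X$. The bounds on the coefficients of $\cB_1$ and $\cB_2$ show that
\[
(\cB_1+\cB_2)(z,w)=\int\beta Y\cdot Jw\,dx+
\begin{cases}0&\text{in case (i)},\\ \cB_1(z_0,w)&\text{in case (ii)},\end{cases}
\]
where $Y$ is linear in $z$, independent of $w$, and $|Y|\le C(|Jz_1|+\beta|Jz_0|)$. Since $g$ is even, the integral equals $\int(g(D)\beta Y)\cdot Wdx$. By \eqref{eq_count1} and \eqref{eq_high2}, we may assume that it is bounded by
\[
\delta\|Y\|_2\|W\|_2\le C(E+\delta\|z\|_X)\|w\|_X.
\]
In case (ii), \eqref{eq_U} shows that $\cB_1(z_0,w)$ is a linear combination, with bounded constant coefficients, of the terms $\int(T(U_l)Z_i)W_jdx$. By \eqref{eq_count2} we may assume that it is bounded by $C\delta\|z\|_X\|w\|_X$.

We conclude that $|\cB_0(z,w)|\le C(E+\delta\|z\|_X)\|w\|_X$ for all $w=Pw$, that is,
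\[
\|m^{-1/2}p\hat z_0\|_2\le C(E+\delta\|z\|_X).
\]
By \eqref{eq_high2}, the same bound holds for $z_1$. Lemma \ref{lem_free} now gives $\|z\|_X\le C(E+\delta\|z\|_X)$, with $C$ independent of $\delta$ and $\tau$. Taking $\delta=1/(2C)$, we obtain \eqref{eq_carl}.
\end{proof}

\section{Unique continuation for families of solutions}
\label{sec_ucp}

\begin{proof}[Proof of Theorem \ref{thm_ucp}]
Let $V_0$ be the set of points of $V$ having a neighborhood $\omega$ such that $f\mapsto u_f$ is negligible as an operator into $L^2(\omega)$. This set is open and non-empty. By Caccioppoli's inequality and a finite covering, the map is negligible as an operator into $H^1(\omega)$ for every $\omega\subset\subset V_0$. It remains to show that $V_0=V$.

Suppose not. As $V$ is connected, there is a ball $B\subset V_0$, with $\overline B\subset V$, whose boundary contains a point $x_0\notin V_0$. After a translation and a dilation, $B$ is the unit ball. We apply the inversion $x\mapsto x/|x|^2$. Near $x_0$ it transforms $L_\gamma u=0$ into the conductivity equation with the scalar coefficient $|x|^{4-2n}\gamma(x/|x|^2)$, which is again of class $\cR$. It fixes $x_0$ and sends the complement of $V_0$ into $\overline B$. We keep the notation $\gamma$, $u_f$, $V_0$ for the transformed objects.

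After a rigid motion, we may assume that $x_0=0$ and that, for some $0<\rho<1$,
\begin{equation}
\label{eq_convex}
\{|x|<3\rho\}\setminus V_0\subset\{x_n\le-|x|^2/2\}.
\end{equation}
Taking $\rho$ small, we may also assume that in $\{|x|<3\rho\}$ the functions $u_f$ are solutions and $\gamma=e^{2h}$, with $h$ as in Subsection \ref{sec_setting}.

Let $\chi\in C_0^\infty(\{|x|<2\rho\})$ be equal to $1$ for $|x|\le\rho$, and put $v=\chi u_f$. Then
\[
L_\gamma v=\div(\gamma u_f\nabla\chi)+\gamma\nabla\chi\cdot\nabla u_f
\]
is supported in the annulus $\mathcal A=\{\rho\le|x|\le2\rho\}$. By \eqref{eq_convex}, the compact set $\mathcal A_+=\mathcal A\cap\{x_n\ge-\rho^2/4\}$ is contained in $V_0$.

We apply Proposition \ref{prop_carl} with the cone $\mathcal C=\{\theta\ne0:|\theta/|\theta|-e_n|<\rho/16\}$. For $\theta\in\mathcal C$ with $\tau\le|\theta|\le2\tau$, we have
\[
\theta\cdot x\le-\tau\rho^2/8\quad\text{on}\quad\mathcal A\setminus\mathcal A_+,\qquad\theta\cdot x\le4\tau\quad\text{on}\quad\mathcal A_+.
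\]
There is a closed subspace of $\mathcal H$ of codimension $o(\tau^{n-1})$ on which $v\in\mathcal S_\tau$ and
\[
\|Ju_f\|_{L^2(\mathcal A_+)}\le e^{-5\tau}\|f\|.
\]
For $f$ in this subspace, \eqref{eq_carl} and \eqref{eq_crude} give
\[
\|e^{\theta\cdot x}v\|_2\le C\|e^{\theta\cdot x}Ju_f\|_{L^2(\mathcal A)}\le C\tau e^{-\tau\rho^2/8}\|f\|.
\]
On the ball $\omega=\{|x|<\rho^2/32\}$ we have $\theta\cdot x\ge-\tau\rho^2/16$. Hence, for all large $\tau$,
\[
\|u_f\|_{L^2(\omega)}\le e^{-\tau\rho^2/32}\|f\|
\]
on a subspace of codimension $o(\tau^{n-1})$. Thus $0\in V_0$, which is a contradiction.
\end{proof}

\section{Sources on a set of positive measure}
\label{sec_sources}

The next result says that the fields generated by dipoles in a set of positive measure cannot all be confined to a ball, even up to a negligible error.

\begin{prop}
\label{prop_sources}
Let $\gamma=e^{2h}$ be as in Subsection \ref{sec_setting}, let $B$ be a ball, and let $K\subset B$ be compact with $|K|>0$. Let $F\mapsto v_F$ be any bounded linear map $L^2(K;\C^n)\to H^1_0(B)$. Then the operator
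\[
R:L^2(K;\C^n)\to H^{-1}(\R^n),\qquad RF=L_\gamma v_F-\div F,
\]
is not negligible.
\end{prop}

\begin{proof}
Assume that $R$ is negligible. We shall choose first $M$ large, then $\eta>0$ small, and finally $\tau$ large. The constants $c_0$, $C$ are independent of these three parameters. Let $\theta$ and $\mathcal S_\tau$ be given by Proposition \ref{prop_carl}, and choose coordinates so that $\theta=|\theta|e_n$.

\emph{Step 1. The sources.} Tile $\R^n$ by a grid of translates $\Pi$ of the box $\tau^{-1}((0,M)^{n-1}\times(0,1))$. Call $\Pi$ good if
\begin{equation}
\label{eq_good}
|\Pi\setminus K|\le\eta|\Pi|,\qquad\int_\Pi b^2dx\le\eta|\Pi|.
\end{equation}
We have
\[
\sum_\Pi\frac{|\Pi\cap K|\,|\Pi\setminus K|}{|\Pi|}\le C_M\sup_{|y|\le nM/\tau}\|1_K(\cdot+y)-1_K\|_1\to0,\quad\tau\to\infty.
\]
Also $\|b\|_2\to0$, by \eqref{eq_beta}. So for large $\tau$ the good boxes have total measure at least $|K|/2$. They all meet $K$, and hence lie in at most $C\tau$ horizontal layers of the grid. One such layer, $\{t<x_n<t+1/\tau\}$, therefore contains good boxes $\Pi_1,\dots,\Pi_{N_0}$ with
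\begin{equation}
\label{eq_N0}
N_0\ge c_0(\tau/M)^{n-1}.
\end{equation}

Fix non-zero real functions $\Phi\in C_0^\infty((0,1)^{n-1})$ and $0\le\sigma\in C_0^\infty((0,1))$. Let $x^{(j)}$ be the lower corner of $\Pi_j$. In the variables $y=(y',y_n)=\tau(x-x^{(j)})$, put
\[
\phi_j=\sigma(y_n)(\p_1\Phi)(y'/M).
\]
For $a\in\C^{N_0}$, define
\[
F_a=e^{h_\tau}1_K\sum_ja_j\phi_j\,e_1,\qquad f_a^\pm=e^{\pm|\theta|(x_n-t)-h_\tau}\div F_a.
\]
Then $\|F_a\|_2\le C_M\tau^{-n/2}|a|$. Moreover $f_a^\pm=\sum_ja_jf_j^\pm$, where
\[
f_j^\pm=\p_1\phi_j^\pm-\p_1(1_{\Pi_j\setminus K}\phi_j^\pm)+(\p_1h_\tau)1_K\phi_j^\pm,\qquad\phi_j^\pm=e^{\pm|\theta|(x_n-t)}\phi_j.
\]

\emph{Step 2. The sources are small in $X^*$.} We claim that, if $\eta=\eta(M)$ is small enough,
\begin{equation}
\label{eq_single}
\|f_j^\pm\|_{X^*}^2\le CM^{n-3}\tau^{-n}.
\end{equation}
We bound $1/m$ by $1/|p|$ and pass to the variables $y$. This produces the factor $\tau^{-n}$ and reduces the claim to the case $\tau=1$, $1\le|\theta|\le2$.

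By \eqref{eq_measure}, the function $1/|p|$ is then locally integrable, uniformly in $\theta$, and it is comparable to $|\xi|^{-2}$ for $|\xi|\ge4$. So for $\psi\in L^2$ supported in $(0,M)^{n-1}\times(0,1)$,
\[
\int\frac{(1+|\xi|^2)|\hat\psi|^2}{|p|}d\xi\le C(\|\psi\|_2^2+\|\psi\|_1^2)\le C_M\|\psi\|_2^2.
\]
In view of \eqref{eq_good}, the last two terms of $f_j^\pm$ therefore contribute at most $C_M\eta$.

The first term is $M^{-1}e^{\pm|\theta|y_n}\sigma(y_n)(\p_1^2\Phi)(y'/M)$, and its squared $L^2$ norm is at most $CM^{n-3}$. In the region $|\xi'|\le1/2$ we have $|p|\ge1/2$, so this region contributes at most $CM^{n-3}$. In the region $|\xi'|>1/2$, the Fourier transform of this term is $\mathcal O(M^{-k}(1+|\xi|)^{-k})$ for every $k$. This proves \eqref{eq_single}.

Thus each of the two operators $a\mapsto f_a^\pm$, from $\C^{N_0}$ to $X^*$, has squared Hilbert--Schmidt norm at most $CN_0M^{n-3}\tau^{-n}$. It follows that on a subspace of codimension at most $N_0/2$,
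\begin{equation}
\label{eq_small}
\|f_a^\pm\|_{X^*}^2\le4CM^{n-3}\tau^{-n}|a|^2.
\end{equation}
Recall that $R$ is negligible and that $RF$ is supported in $\overline B$. By imposing $o(\tau^{n-1})$ further linear conditions on $a$, we can arrange that $v:=v_{F_a}\in\mathcal S_\tau$ and
\begin{equation}
\label{eq_R}
\|RF_a\|_{H^{-1}}+\|e^{|\theta|(x_n-t)-h_\tau}RF_a\|_{X^*}\le e^{-\tau}|a|.
\end{equation}
By \eqref{eq_N0}, for large $\tau$ there is a vector $a$ with $|a|=1$ satisfying all of these conditions. We fix such an $a$, and note that
\begin{equation}
\label{eq_weak}
\int\gamma\nabla v\cdot\nabla\varphi\,dx=\int F_a\cdot\nabla\varphi\,dx-\langle RF_a,\varphi\rangle,\quad\varphi\in H^1(\R^n).
\end{equation}

\emph{Step 3. An upper bound for the energy.} Put $z=e^{|\theta|(x_n-t)+h_\tau}v$. The Carleman estimate \eqref{eq_carl} and \eqref{eq_R} give $\|z\|_X\le C(\|f_a^+\|_{X^*}+e^{-\tau})$. We also have
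\[
\int F_a\cdot\nabla\overline v\,dx=-\langle f_a^-,\overline z\rangle.
\]
Taking $\varphi=\overline v$ in \eqref{eq_weak} and using \eqref{eq_small}, we get, for large $\tau$,
\begin{equation}
\label{eq_upper}
\|\nabla v\|_2^2\le C\|f_a^-\|_{X^*}\|z\|_X+C_Me^{-\tau}\le CM^{n-3}\tau^{-n}.
\end{equation}

\emph{Step 4. A lower bound for the energy.} Let $\sigma_1\in C_0^\infty(\R)$ be equal to $1$ on $[0,1]$, and let
\[
\varphi=\frac M\tau\sum_j\overline{a_j}\,\Phi(y'/M)\sigma_1(y_n/M),
\]
where $y=\tau(x-x^{(j)})$ in the $j$th term. The terms have disjoint supports, so for large $\tau$ we have $\|\varphi\|^2_{H^1}\le CM^n\tau^{-n}$. On $\Pi_j$ we have $\p_1\varphi=\overline{a_j}(\p_1\Phi)(y'/M)$. Hence by \eqref{eq_good}, if $\eta$ is small,
\[
\int F_a\cdot\nabla\varphi\,dx=\sum_j|a_j|^2\int_{K\cap\Pi_j}e^{h_\tau}\sigma(y_n)|(\p_1\Phi)(y'/M)|^2dx\ge c_0M^{n-1}\tau^{-n}.
\]
Inserting $\varphi$ into \eqref{eq_weak} and using \eqref{eq_R}, we find that for large $\tau$,
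\[
\|\nabla v\|_2^2\ge c_0M^{n-2}\tau^{-n}.
\]
This contradicts \eqref{eq_upper} when $M$ is large enough.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}
\label{sec_proof}

\subsection{Localized potentials}
We first prove Theorem \ref{thm_loc}. The duality argument is that of \cite{Geb}, with the results of Sections \ref{sec_ucp} and \ref{sec_sources} in place of unique continuation.

Replacing $K$ by a subset of positive measure, we may assume that $K$ is compact and that $K\subset B_1\subset\subset B_2\subset\subset O$, with balls $B_1,B_2$. Let $\mathcal V$ be the space of solutions of \eqref{eq_cond} whose boundary values are supported in $\Gamma$. It suffices to show that there is no constant $C$ such that
\begin{equation}
\label{eq_false}
\|\nabla u\|_{L^2(K)}\le C\|\nabla u\|_{L^2(\Omega\setminus O)},\quad u\in\mathcal V.
\end{equation}
Indeed, \eqref{eq_false} then fails for real solutions as well, and a normalization gives the required sequence.

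Suppose that \eqref{eq_false} holds. The map $\nabla u|_{\Omega\setminus O}\mapsto\nabla u|_K$ is then well defined and extends to a bounded operator from $L^2(\Omega\setminus O;\C^n)$ to $L^2(K;\C^n)$. Its transpose is a bounded linear map $F\mapsto\tilde F$ such that
\begin{equation}
\label{eq_dual}
\int_KF\cdot\nabla u\,dx=\int_{\Omega\setminus O}\tilde F\cdot\nabla u\,dx,\quad u\in\mathcal V.
\end{equation}
Extend $F$ and $\tilde F$ by zero, and let $w_F\in H^1_0(\Omega)$ be the solution of
\begin{equation}
\label{eq_w}
\int_\Omega\gamma\nabla w_F\cdot\nabla\varphi\,dx=\int_\Omega(F-\tilde F)\cdot\nabla\varphi\,dx,\quad\varphi\in H^1_0(\Omega).
\end{equation}
For $\varphi\in\mathcal V$ both sides of \eqref{eq_w} vanish, the right hand side by \eqref{eq_dual}. Hence \eqref{eq_w} holds for every $\varphi\in H^1(\Omega)$ whose trace is supported in $\Gamma$.

Let $B_0$ be a small ball, centered at a point of $\Gamma$, such that $B_0\cap\Omega\subset O$ and $B_0\cap\p\Omega\subset\Gamma$. The spaces in (i) and (ii) are preserved by bi-Lipschitz changes of variables and by even reflection. Flattening the boundary, and shrinking $B_0$ if necessary, we can therefore extend $\gamma$ to $B_0\setminus\Omega$ so that it belongs to $\cR(B_0)$. We extend $w_F$ by zero.

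By the preceding paragraphs, $L_\gamma w_F=\div F$ in $O\cup B_0$. Thus $w_F$ solves the homogeneous equation in the connected open set $V=(O\cup B_0)\setminus\overline{B_1}$, and it vanishes in the non-empty open set $B_0\setminus\overline\Omega$. By Theorem \ref{thm_ucp}, the map $F\mapsto w_F$ is negligible as an operator into $H^1(\omega)$ for every $\omega\subset\subset V$.

Let $\chi\in C_0^\infty(B_2)$ be equal to $1$ near $\overline{B_1}$, and put $v_F=\chi w_F\in H^1_0(B_2)$. Then
\[
L_\gamma v_F-\div F=\div(\gamma w_F\nabla\chi)+\gamma\nabla\chi\cdot\nabla w_F.
\]
The support of $\nabla\chi$ is a compact subset of $V$, so the right hand side defines a negligible operator into $H^{-1}(\R^n)$. Near $\overline{B_2}$, the conductivity agrees with one of the kind considered in Subsection \ref{sec_setting}. We have reached a contradiction with Proposition \ref{prop_sources}, and Theorem \ref{thm_loc} is proved.

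\subsection{Recovery of the conductivity}
Let $f$ be real, and let $u_j$ solve \eqref{eq_cond} with $\gamma=\gamma_j$. We recall the monotonicity inequalities of \cite{KSS, Ike},
\begin{equation}
\label{eq_mono}
\langle(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})f,f\rangle\ge\int_\Omega\frac{\gamma_j}{\gamma_1}(\gamma_1-\gamma_2)|\nabla u_j|^2dx,\quad j=1,2.
\end{equation}
For $j=1$ this follows from Dirichlet's principle, $\langle\Lambda_{\gamma_2}f,f\rangle\le\int\gamma_2|\nabla u_1|^2dx$. For $j=2$ it follows by integrating
\[
\gamma_1|\nabla u_1|^2\ge2\gamma_2\nabla u_1\cdot\nabla u_2-\frac{\gamma_2^2}{\gamma_1}|\nabla u_2|^2
\]
and using $\int\gamma_2\nabla u_1\cdot\nabla u_2dx=\langle\Lambda_{\gamma_2}f,f\rangle$.

Assume now the hypotheses of Theorem \ref{thm_main}, and choose $j$ such that $\gamma_j\in\cR(O)$. If the conclusion fails, there are $\varepsilon>0$ and $K\subset O$ with $|K|>0$ such that $\gamma_1-\gamma_2\ge\varepsilon$ on $K$. Since $\gamma_1\ge\gamma_2$ in $O$, it follows from \eqref{eq_ineq} and \eqref{eq_mono} that
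\[
\int_K|\nabla u_j|^2dx\le C\int_{\Omega\setminus O}|\nabla u_j|^2dx
\]
for all real $f$ supported in $\Gamma$. This contradicts Theorem \ref{thm_loc} applied to $\gamma_j$, and Theorem \ref{thm_main} follows.

\subsection{Proof of Corollary \ref{cor_main}}
Here \eqref{eq_ineq} holds with equality, so Theorem \ref{thm_main} applies with either sign of $\gamma_1-\gamma_2$. Part (a) is the case $O=\Omega$.

For (c), take $O=\Omega\setminus S_2$. On this set $\gamma_2=\gamma_0$, and $\gamma_1-\gamma_2$ has one sign. Hence $\gamma_1=\gamma_0$ in $O$, that is, $S_1\subset S_2$. The opposite inclusion follows by symmetry.

For (b), we first note that some component of $\Omega\setminus\Sigma$ is accessible. This is clear if $\Gamma\not\subset\Sigma$. If $\Gamma\subset\Sigma$, choose a point of $\Gamma\setminus\Sigma_0$. By invariance of domain, $\p\Omega$ and $\Sigma$ coincide near this point, and the claim follows. By Theorem \ref{thm_main}, $\gamma_1=\gamma_2$ on the accessible component.

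Suppose that $\gamma_1=\gamma_2$ on an accessible set $O$, and let $O'$ be a component of $\Omega\setminus\Sigma$. Suppose also that a point of $\Omega\cap(\Sigma\setminus\Sigma_0)$ has a neighborhood $\omega\subset\Omega$ which $\Sigma$ divides into two connected parts, one in $O$ and the other in $O'$. Then $O\cup\omega\cup O'$ is accessible, and $\gamma_1-\gamma_2$ has one sign on it. Hence $\gamma_1=\gamma_2$ there as well.

Since $\Sigma_0$ is closed and $\mathcal H^{n-1}(\Sigma_0)=0$, the set $\Omega\setminus\Sigma_0$ is connected. Every component of $\Omega\setminus\Sigma$ is therefore reached after finitely many such steps. As $|\Sigma|=0$, the corollary is proved.

\appendix

\section{Approximation estimates}
\label{app}

\begin{lem}
\label{lem_app}
Let $h$ be as in Subsection \ref{sec_setting}, and let $b$ be given by \eqref{eq_b}. Then $\|b\|_\infty\le C$, and $b$ is supported in a fixed compact set. In case (i), $\|b\|_2^2=o(\tau^{-1})$ as $\tau\to\infty$. In case (ii), $\|b\|_4\le C\tau^{-s}$, and \eqref{eq_U} holds.
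\end{lem}

\begin{proof}
Write $\delta_yh=h(\cdot+y)-h$. Since $\int\Psi dx=1$ and the derivatives of $\Psi$ have integral zero,
\[
b(x)\le C\tau^n\int_{|y|\le1/\tau}|\delta_yh(x)|\,dy.
\]
Thus $\|b\|_p\le C\sup_{|y|\le1/\tau}\|\delta_yh\|_p$ for $1\le p\le\infty$.

If $h\in H^{\frac12}$, then
\[
|y|^{-1}\|\delta_yh\|_2^2\le C\int\min(|y||\xi|^2,|y|^{-1})|\hat h(\xi)|^2d\xi\to0,\quad y\to0,
\]
by dominated convergence, since the minimum is at most $|\xi|$.

If $h\in W^{1,1}$, write $h=h'+h''$ with $h'\in C_0^\infty$ and $\|\nabla h''\|_1\le\varepsilon$. Then
\[
\|\delta_yh\|_2^2\le\|\delta_yh\|_1\|\delta_yh'\|_\infty+\|\delta_yh\|_\infty\|\delta_yh''\|_1\le C_\varepsilon|y|^2+C\varepsilon|y|.
\]
This settles case (i).

In case (ii) we have $\|\delta_yh\|_4\le C|y|^s$. This follows by averaging the inequality $\|\delta_yh\|_4\le\|\delta_{y'}h\|_4+\|\delta_{y-y'}h\|_4$ over $|y'|\le|y|$ and using the definition of $W^{s,4}$. We obtain the bound for $b$, and we may take $U_0=\tau^{-1}\nabla h_\tau$.

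Finally, let
\[
\kappa(x)=\frac{x}{|\mathbb S^{n-1}|\,|x|^n}\int_{|y|>|x|}\Psi(y)\,dy,\qquad\kappa_\tau(x)=\tau^n\kappa(\tau x).
\]
The vector field $\kappa$ is odd, integrable, and supported in the unit ball, and $\div\kappa=\delta_0-\Psi$, where $\delta_0$ is the Dirac mass at the origin. Hence $U_1=\kappa_\tau*h$ is bounded and satisfies $\tau^{-1}\div U_1=h-h_\tau$. Since $\int\kappa\,dx=0$, we also have $\|U_1\|_4\le C\tau^{-s}$.
\end{proof}

\end{document}
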